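# The Homology of the General Linear Group of a Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the mod $p$ homology of the infinite general linear group $GL(F)$. For $p$ odd the field $F$ is arbitrary. For $p=2$ it may be any non-exceptional field or any field containing the real numbers. The answer is assembled, by means of Milnor $K$-theory, from connective covers of the Bott spaces and from deloopings of Quillen's spaces $BGL(\mathbf F_q)^+$. We calculate the homology of these deloopings with Brown–Gitler spectra. For the remaining fields at $p=2$, we exhibit $BGL(F)^+$ as the fibre of a map between products of covers of classical spaces.

## Contents

1. Introduction
2. Hopf Algebras and Dieudonné Modules
3. The Homotopy Elements $\{a_1,\dots,a_n\}$ and $\beta$
4. Properties of $K(L)$
5. Machinery
6. The Calculation for Finite Fields
7. The Calculation of $H_*GL(F)$

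## 1. Introduction

Our goal is the Hopf algebra $H_*GL(F)$, where $F$ is a field, $GL(F)$ is discrete, and $H_*$ denotes homology with coefficients in $\mathbf F_p$. Quillen [Q] computed it for finite fields. Suslin [Su] showed that $\mathbf C$ and $\mathbf R$ give $H_*BU$ and $H_*BO$, the starting points of the Hopf rings studied by Morton and Strickland [MS]. The corresponding homotopy types for local fields and number rings were analysed by Dwyer and Mitchell [DM], [Mi]. All these examples have virtual cohomological dimension at most 2. We make no assumption on dimension. It turns out that Milnor $K$-theory in degree $n$ contributes the $n$-th space of a spectrum, so that the single group $GL(F)$ can involve a whole Hopf ring.

We first fix notation. Spectra, wedges and smash products are completed at $p$. We write $\underline X_n$ for the basepoint component of the $n$-th space of $X$, so that $H_*GL(F)=H_*\underline{K(F)}_0$. The Adams summand of $ku$ is $\ell$, and $ksc=ko\wedge C\eta^2$ is connective self-conjugate $K$-theory. We put $k_nF=K^M_n(F)/p$.

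If $p\ne\operatorname{char}F$, put
$$F_\infty=F(\mu_{p^\infty}),\qquad \Gamma=\operatorname{Gal}(F_\infty/F)\subseteq\mathbf Z_p^\times .$$
We call $F$ *exceptional* if $p=2$ and $-1\in\Gamma$. This does not happen if $\operatorname{char}F>0$ or $\sqrt{-1}\in F$.

Suppose that $F$ is not exceptional and $\Gamma$ is infinite. By Dirichlet's theorem, $\Gamma$ has a topological generator $\gamma$ whose value in $\mathbf Z_p^\times$ is a prime $q$. Let $M_n$ be the $p$-completion of $K_n^M(F_\infty)$. For a complete torsion-free $\Gamma$-module $M$, let $J(M)$ be the connective cover of the fibre of
$$\psi^q\otimes\gamma-1:ku\otimes M\to ku\otimes M.$$
If $U\subseteq \Gamma$ has index $d$, then $J(\mathbf Z_p[\Gamma/U])\simeq K(\mathbf F_{q^d})$ by [Q]. A *permutation module* is a finite sum of modules $\mathbf Z_p[\Gamma/U]$ with $U$ open.

**Theorem 1.1.** *In each case below, the Hopf algebra $H_*GL(F)$ is the tensor product of the listed factors.*

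| | Field | Factor | Number of copies |
|---|---|---|---|
| (a) | $\operatorname{char}F=p$ | $H_*K(\mathbf Z,n)$, $n\ge1$ | $\dim k_nF$ |
| (b) | $\Gamma$ finite, $F$ not exceptional | $H_*\underline\ell_{\,n+2j}$, $0\le j\le p-2$ | $\dim H^n(F;\mu_p^{\otimes(n+j)})$ |
| (c) | $p=2$, $\Gamma=\{\pm1\}$ | $H_*\underline{ko}_{\,n}$ | $r_{n,\infty}$ |
| | | $H_*\underline{ku}_{\,n}$ | $r_{n,1}$ |
| | | $H_*\underline{ksc}_{\,n}$ | $r_{n,2}$ |
| | | $H_*\underline{ko}_{\,n}\otimes H_*\underline{ko}_{\,n+h+1}$ | $r_{n,h}$, $3\le h<\infty$ |
| (d) | $\Gamma$ infinite, $F$ not exceptional | $\operatorname{colim}_{P\to M_n}H_*\underline{J(P)}_n$ | one for each $n\ge0$ |

*In (c), $r_{n,h}$ is the number of summands $\mathbf F_2[\rho]/\rho^h$ of $k_*F$ generated in degree $n$, where $\rho=\{-1\}$ and $h=\infty$ means a free summand. In (d), the colimit is over permutation modules $P$ mapping to $M_n$, and it is filtered.*

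The isomorphisms depend on choices. They are induced by infinite loop maps, so they respect Steenrod and Dyer–Lashof operations. Under a finiteness hypothesis the colimit disappears.

**Corollary 1.2.** *In case (d), suppose that $\mu_p\subset F$ and that each $k_nF$ is finite. Then $k_nF_\infty$ is a finite sum of Jordan blocks for $\gamma$, say $a_{n,s}$ of size $p^s$ and $a_{n,\infty}$ of infinite size, and*
$$H_*GL(F)\cong\bigotimes_{n\ge0}\Big((H_*\underline{ku}_{\,n})^{\otimes a_{n,\infty}}\otimes\bigotimes_{s\ge0}\big(H_*\underline{K(\mathbf F_{q^{p^s}})}_{\,n}\big)^{\otimes a_{n,s}}\Big).$$

The factors coming from $ku$, $\ell$ and $ko$ are known from Stong [St], Singer [Si] and Morton [Mo]. For $n\le4$ the spaces $\underline{ko}_{\,n}$ are $BO$, $U/O$, $Sp/U$, $Sp$ and $BSp$, as in [MS]. Theorem 6.1 supplies the other factors. It gives the Poincaré series of $\underline{K(\mathbf F_q)}_n$ and $\underline{ksc}_{\,n}$ for all $n$ and $q$, and their even Dieudonné modules up to one extension.

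Two things are left open. We do not resolve that extension. Also, Theorem 1.1 omits the exceptional fields with $\Gamma$ infinite, such as $\mathbf Q(t)$ at $p=2$. For these we obtain a fibration with explicit base and total space (Theorem 7.2), but no closed formula.

We end this introduction by recording what we take from earlier work. The arithmetic input is the norm residue theorem [V], together with [GL] at the characteristic. Rows (a) and (b) are quick consequences of these results. Kahn [K1], [K2] constructed maps from spectra of type $J$ to $K$-theory, and computed the $K$-groups of non-exceptional fields with finite coefficients from Bott elements, symbols and transfers. Row (d) requires control of the spectrum as well as its homotopy groups.

Bachmann, Burklund and Xu [BBX] prove an analogue of Proposition 4.1 for motivic stable stems. Like them, we import structure from subfields of small cohomological dimension. The idea that descent is a smashing localization comes from Clausen and Mathew [CM]. Mod $p$ results of the kind in Lemma 5.3 appear in [LMSS]. The pattern in row (c) is the one Atiyah found for the Real $K$-theory of antipodal spheres [A].

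## 2. Hopf Algebras and Dieudonné Modules

Connected graded bicommutative Hopf algebras over $\mathbf F_p$ form an abelian category, with the tensor product as direct sum. By Schoeller's theorem [Sc], such a Hopf algebra $H$ is determined by its Dieudonné module. This consists of abelian $p$-groups $D_kH$, $k\ge1$, with Frobenius and Verschiebung maps.

The functors $D_k$ are exact and preserve filtered colimits. The primitives of degree $k$ form a subgroup of $D_kH$, and for $k$ odd $D_kH$ is the group of indecomposables. The simple Hopf algebras are exterior on one odd class, or truncated polynomial of height $p$ on one even class. So if $D_kH$ has finite length $d_k$, the Poincaré series of $H$ is
$$\prod_{k\text{ odd}}(1+x^k)^{d_k}\prod_{k\text{ even}}\big(1+x^k+\dots+x^{(p-1)k}\big)^{d_k}.\tag{1}$$

For $i\ge 0$, give $b_i$ and $\tau_i$ weight $p^i$ and degrees $2p^i-2$ and $2p^i-1$. The Brown–Gitler spectrum $B_m$ is a finite spectrum whose homology is the weight $m$ part of
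$$\mathbf F_p[b_0,b_1,\dots]\otimes E(\tau_0,\tau_1,\dots).$$
Setting $b_0=1$ embeds $H_*B_m$ as a subcomodule of the dual Steenrod algebra, using the conjugate Milnor generators. At $p=2$ this means $b_i=\zeta_i^2$ and $\tau_i=\zeta_{i+1}$. We have $B_0=S^0$. For $m\ge1$, $B_m$ is a torsion spectrum of dimension less than $2m$.

We use the following theorem of Goerss [G], which builds on [GLM]: there is a natural surjection
$$\pi_k(X\wedge B_{\lfloor k/2\rfloor})\longrightarrow D_kH_*\underline X_0,\tag{2}$$
and it is bijective for $k$ even.

**Lemma 2.1.** *There is a map $f_m:B_m\to B_{m+1}$, inducing a unit multiple of multiplication by $b_0$ in homology, such that $D_{2m+1}H_*\underline X_0$ is naturally the image of*
$$\pi_{2m+1}(X\wedge B_m)\to\pi_{2m+1}(X\wedge B_{m+1}).$$

*Proof.* The homology suspension embeds the odd-degree indecomposables of $H_*\underline X_0$ in the primitives of $H_*\underline{(\tau_{\ge1}X)}_1$. This is Browder's theorem [Br] in finite type, and it follows in general by filtered colimits. Next, the map
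$$D_{2m+2}H_*\underline{(\tau_{\ge1}X)}_1\to D_{2m+2}H_*\underline X_1=\pi_{2m+1}(X\wedge B_{m+1})$$
is injective, because $\pi_{2m+2}(\tau_{\le0}X\wedge B_{m+1})=0$.

Composing these injections with (2) gives a natural transformation with the required image. By Yoneda's lemma it comes from a map $f_m$. Taking $X=\Sigma^{2m+1}H\mathbf F_p$ shows that $f_m$ is nonzero on $H_0$. This determines $H_*f_m$, since $H^*B_{m+1}$ is cyclic over the Steenrod algebra. ∎

## 3. The Homotopy Elements $\{a_1,\dots,a_n\}$ and $\beta$

A *lattice* is a torsion-free $p$-complete group. Every lattice $M$ is the completion of a free abelian group, so it is projective among Ext-$p$-complete groups. For a ring spectrum $A$, the corresponding wedge of copies of $A$ is written $A\otimes M$. Homotopy classes of $A$-module maps $A\otimes M\to Y$ are the homomorphisms $M\to\pi_0Y$.

We need three facts about the $K$-theory of a field $E$.

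1. There is a natural multiplicative filtration $\operatorname{Fil}^iK(E)$ whose graded pieces are the motivic complexes $\mathbf Z_p(i)[2i]$. We have $\operatorname{Fil}^0=K(E)$ and $\operatorname{Fil}^1=\tau_{\ge1}K(E)$, and $\operatorname{Fil}^i$ is $i$-connective. The group $\pi_i\operatorname{Fil}^i$ is the Ext-$p$-completion $M_i(E)$ of $K_i^M(E)$. See [FS], [L], [GRSØ].

2. If $p\ne\operatorname{char}E$, then naturally and multiplicatively
$$\operatorname{gr}^iK(E)/p\simeq\big(\tau^{\le i}R\Gamma(E,\mu_p^{\otimes i})\big)[2i],$$
and $k_iE=H^i(E;\mu_p^{\otimes i})$ [V]. If $p=\operatorname{char}E$, then $\operatorname{gr}^iK(E)/p$ has just one homotopy group, $k_iE$ in degree $i$ [GL].

3. If $p\ne\operatorname{char}E$ and $E$ is algebraic over its prime field, then $K(E)\to L_{K(1)}K(E)$ is bijective on $\pi_t$ for $t\ge1$ and injective on $\pi_0$. The functor $L_{K(1)}K$ satisfies descent for finite Galois extensions. See [CM, Theorems 1.1 and 1.2 and the accompanying discussion].

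Until Section 6 we assume $p\ne\operatorname{char}F$. Define a field $L$ and a ring spectrum $A$ by
$$(L,A)=\begin{cases}(F_\infty,\ ku)&\text{if $F$ is not exceptional,}\\ (F_\infty^{\{\pm1\}},\ ko)&\text{if $F$ is exceptional.}\end{cases}$$
Put $G=\operatorname{Gal}(L/F)$ and $M_n=M_n(L)$. In the exceptional case we identify $G$ with $\Gamma\cap(1+4\mathbf Z_2)$. Thus $G$ is a finite cyclic group of order prime to $p$, or the product of such a group with $\mathbf Z_p$. Choose a topological generator $\gamma$, with value $q\in\mathbf Z_p^\times$.

Let $F^c_\infty$ be the field generated by $\mu_{p^\infty}$ over the prime field. Put $F^c=F\cap F^c_\infty$ and $L^c=L\cap F^c_\infty$. Then $\operatorname{Gal}(L^c/F^c)=G$.

**Lemma 3.1.** *There is an equivariant map of $E_\infty$-rings $A\to K(L^c)$, where the discrete group $G$ acts on $A$ by Adams operations. For $A=ku$, the image of $\beta$ generates $\pi_2\operatorname{gr}^1$. For $A=ko$, the map is compatible with $ku\to K(F^c_\infty)$.*

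*Proof.* The $E_\infty$-map $\Sigma^\infty_+B\mu_{p^\infty}\to K(F^c_\infty)$ is $\Gamma$-equivariant. It sends the Bott class to a generator of $\pi_2\operatorname{gr}^1$, which is the Tate module of $\mu_{p^\infty}$. This class becomes invertible $K(1)$-locally. Snaith's theorem therefore gives an equivariant $E_\infty$-map $KU\to L_{K(1)}K(F^c_\infty)$, as in [BCM].

In the exceptional case, take homotopy fixed points for $\{\pm1\}$. In both cases we obtain $A\to L_{K(1)}K(L^c)$. Since $A$ is connective and $\pi_0A=\mathbf Z_p$, fact 3 shows that the space of $E_\infty$-lifts to $K(L^c)$ is contractible. This gives the lift, its equivariance and the compatibility. ∎

## 4. Properties of $K(L)$

**Proposition 4.1.** *If $F$ is not exceptional, each $M_n$ is a lattice, and multiplication gives an equivalence*
$$\bigvee_n\Sigma^nku\otimes M_n\simeq K(L).$$

*Proof.* By fact 2, $\pi_*(\operatorname{gr}^*K(L)/p)=k_*L[\beta]$. Every class here is the reduction of a sum of products of symbols and powers of $\beta$, and these products lie in $\pi_*\operatorname{Fil}^*K(L)$.

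Hence $\pi_*\operatorname{gr}^*K(L)$ is torsion-free, and the spectral sequence for $\pi_*(K(L)/p)$ collapses. The filtration is finite in each degree, so the stated map is bijective on mod $p$ homotopy. ∎

Now suppose that $F$ is exceptional. In $k_nL/\rho k_{n-1}L$, let $W_h$ be the image of $\ker\rho^h$. Choose a basis that contains a basis of every $W_h$. The *height* $h_\alpha$ of a basis element is the least $h$ for which it lies in $W_h$, or $\infty$ if there is none. Lift the element to $\bar x_\alpha\in k_{n_\alpha}L$, with $\rho^{h_\alpha}\bar x_\alpha=0$ if $h_\alpha$ is finite. Then
$$k_*L=\bigoplus_\alpha\mathbf F_2[\rho]/\rho^{h_\alpha}\cdot\bar x_\alpha .$$
Indeed, these elements generate. In a relation $\sum\rho^{j_\alpha}\bar x_\alpha=0$ with $j_\alpha<h_\alpha$, the generators with least exponent $j$ would have their sum in $W_j$, which is impossible.

Write $C\eta^h$ for the cone on $\eta^h$, and put $C\eta^\infty=S^0$.

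**Proposition 4.2.** *If $F$ is exceptional, there is an equivalence of $ko$-modules*
$$\bigvee_\alpha\Sigma^{n_\alpha}ko\wedge C\eta^{h_\alpha}\simeq K(L).$$

*Proof.* The groups $M_n(F_\infty)$ are torsion-free by Proposition 4.1. Restriction followed by the norm thus shows that the torsion of $M_n$ is killed by 2.

Lift $\bar x_\alpha$ to any $x_\alpha\in M_{n_\alpha}$. If $h_\alpha$ is finite, then $\rho^{h_\alpha}x_\alpha=2z$ for some $z$. Since $2\rho=0$, the element $z$ is torsion. Hence
$$\rho^{h_\alpha}x_\alpha=0.\tag{3}$$

Put $X=K(L)\wedge C\eta=K(L)\wedge_{ko}ku$, and let $\phi:X\to K(F_\infty)$ be the natural $ku$-linear map. The unit of $K(L)$ sends $\eta$ to $\rho$. We may therefore filter $X$ by the cofibres of
$$\rho:\Sigma\operatorname{Fil}^{i-1}K(L)\to\operatorname{Fil}^iK(L).$$
The map $\phi$ is $K(L)$-linear, and is determined by a nullhomotopy of $\rho$ in $K(F_\infty)$. This nullhomotopy lifts to $\operatorname{Fil}^1=\tau_{\ge1}$, so $\phi$ is a filtered map.

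Up to a shift by $2i$, the spectrum $\operatorname{gr}^iX/2$ is the cone of
$$\rho:\big(\tau^{\le i-1}R\Gamma(L,\mathbf F_2)\big)[-1]\to\tau^{\le i}R\Gamma(L,\mathbf F_2).$$
Without the truncations, this cone is the cohomology of $L$ with coefficients in $\mathbf F_2[\operatorname{Gal}(F_\infty/L)]$. Its map to $R\Gamma(F_\infty,\mathbf F_2)$ comes from an endomorphism of this coefficient module that fixes the invariants. Every such endomorphism is invertible.

Restoring the truncations, we see that $\operatorname{gr}^i\phi$ mod 2 is bijective in cohomological degrees below $i$. In degree $i$ it is the injection $k_iL/\rho\to k_iF_\infty$. So $\phi$ identifies $\pi_*(\operatorname{gr}^*X/2)$ with
$$\operatorname{res}(k_*L)\ \oplus\ \beta\,k_*F_\infty[\beta]\ \subseteq\ k_*F_\infty[\beta].\tag{4}$$
The spectral sequence for $K(F_\infty)/2$ collapses. Hence so does the one for $X/2$, and $\phi$ is a strictly filtered injection on mod 2 homotopy.

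The module (4) is free over $\mathbf F_2[\beta]$. Its indecomposables are $k_*L/\rho$ together with $\beta\cdot(k_*F_\infty/\operatorname{res}k_*L)$. The boundary map $X\to\Sigma^2K(L)$ identifies the second part with $\ker\rho$.

For each finite $h=h_\alpha$, with $n=n_\alpha$, relation (3) lets us choose
$$t_\alpha\in\pi_{n+h+1}\operatorname{Fil}^{n+h}X\quad\text{with boundary }\rho^{h-1}x_\alpha .$$
For any such choices, the $x_\alpha$ and $t_\alpha$ form an $\mathbf F_2[\beta]$-basis of $\pi_*(X/2)$.

Since $C\eta$ is self-dual, $t_\alpha$ is adjoint to an extension of $\eta^{h-1}x_\alpha$ over $\Sigma^{n+h-1}C\eta$. Gluing this extension to $x_\alpha$ gives a map $\Sigma^nC\eta^h\to K(L)$. By construction, the free $ku$-module $\Sigma^nku\wedge C\eta^h$ has a basis mapping to $x_\alpha,t_\alpha$.

The resulting map from the wedge is thus a mod 2 equivalence after smashing with $C\eta$. Since $\eta$ is nilpotent, it is an equivalence. ∎

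## 5. Machinery

In this section $G$ is infinite. We let $\mathbf Z$ act through $\gamma$, so that $Y^{h\mathbf Z}$ is the fibre of $\gamma-1$ on $Y$. We write $M_G=M/(\gamma-1)M$, and similarly for open subgroups of $G$.

### 5.1 Descent from $L$ to $F$

Let $C$ be the cofibre of $K(F)\to K(L)^{h\mathbf Z}$.

**Lemma 5.1.** *The composite*
$$M_n\to\pi_nK(L)\to\pi_{n-1}K(L)^{h\mathbf Z}\to\pi_{n-1}C$$
*induces an isomorphism $(M_n)_G\cong\pi_{n-1}C$. For every open $U\subseteq G$, the group $(M_n)_U$ is a lattice.*

*Proof.* The groups $G$ and $\mathbf Z$ have the same cohomology with coefficients in discrete $p$-torsion $G$-modules. So $R\Gamma(F,\mu_p^{\otimes i})=R\Gamma(L,\mu_p^{\otimes i})^{h\mathbf Z}$. Since $\mathbf Z$ has cohomological dimension one, fact 2 shows that $\operatorname{gr}^iC/p$ has homotopy only in degree $i-1$.

Therefore the complete spectrum $\operatorname{gr}^iC$ has homotopy only in that degree, and the group there is torsion-free. This group is $\pi_{i-1}(\operatorname{gr}^iK(L))^{h\mathbf Z}=(M_i)_G$. It follows that the filtration of $C$ is its Whitehead filtration, which gives the isomorphism. For a general $U$, replace $F$ by $L^U$. ∎

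The next lemma identifies the map to $C$. Homotopy groups alone would not exclude components given by Steenrod operations.

**Lemma 5.2.** *The spectrum $C$ is an $H\mathbf Z_p$-module, and the map $K(L)^{h\mathbf Z}\to C$ factors as*
$$K(L)^{h\mathbf Z}\longrightarrow\big(K(L)\wedge_AH\mathbf Z_p\big)^{h\mathbf Z}\xrightarrow{\ \lambda\ }C$$
*with $\lambda$ linear over $H\mathbf Z_p$.*

*Proof.* We work with $p$-complete spectral Mackey functors on finite $G$-sets. The assignment $\mathcal K(G/U)=K(L^U)$ is a commutative algebra in this category [BGS]. Let $\mathcal K^c\to\mathcal K$ be the corresponding algebra map for $F^c\subseteq F$.

The underlying object $u\mathcal X=\operatorname{colim}_U\mathcal X(G/U)$ defines a symmetric monoidal functor to complete spectra with $\mathbf Z$-action. Its right adjoint is
$$(RY)(G/U)=Y^{h(d\mathbf Z)},\qquad d=[G:U].$$
These are finite limits, so $R$ preserves colimits. The generators $G/U_+$ are dualizable. Together these facts give the projection formula
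$$\mathcal X\wedge RY\simeq R(u\mathcal X\wedge Y).\tag{5}$$

Put $\mathcal J=\tau_{\ge0}RA$ and $\mathcal H=\tau_{\ge0}R(H\mathbf Z_p)$. We claim that the algebra map $\mathcal J\to RK(L^c)$ given by Lemma 3.1 lifts to $\mathcal K^c$.

The field $F^c_\infty$ has $p$-cohomological dimension at most one. So for $n\ge2$ the group $M_n(L^c)$ is zero, or is killed by 2 in the exceptional case. Its coinvariants then vanish by Lemma 5.1. That lemma now shows that $\mathcal K^c\to RK(L^c)$ is bijective on positive homotopy groups, and injective with torsion-free cokernel on $\pi_0$. At each level, $\pi_0\mathcal J$ is generated over $\mathbf Z_p$ by 1 and torsion elements. It therefore maps into $\pi_0\mathcal K^c$, which proves the claim. Thus $\mathcal K$ is a $\mathcal J$-algebra.

Let $\bar A=\tau_{\ge1}A$. For $Y=A$, $\bar A$ or $H\mathbf Z_p$, the counit $uRY\to Y$ is an equivalence, because each $\pi_t(Y/p)$ is a finite discrete $G$-module.

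The maps $\mathcal J\to RA$ and $\mathcal H\to R(H\mathbf Z_p)$ have the same cofibre. It is $\Sigma^{-1}H\mathbf Z_p$ at each level, with restriction given by multiplication by the index, so $u$ kills it. Hence $u\mathcal J=A$, $u\mathcal H=H\mathbf Z_p$, and the fibre of $\mathcal J\to\mathcal H$ is $R\bar A$.

By (5), the unit $1\to Ru$ is an equivalence on every object $\mathcal X\wedge R\bar A$. The bar construction shows that it is also an equivalence on $\mathcal K\wedge_{\mathcal J}R\bar A$. So the square
$$\begin{array}{ccc}\mathcal K&\longrightarrow&\mathcal K\wedge_{\mathcal J}\mathcal H\\ \downarrow&&\downarrow\\ RK(L)&\longrightarrow&R\big(K(L)\wedge_AH\mathbf Z_p\big)\end{array}$$
is cartesian. Evaluate at $G/G$. The right-hand vertical map is linear over $\mathcal H(G/G)=H\mathbf Z_p$, and its cofibre is $C$. ∎

### 5.2 Permutation Modules

Here $F$ is not exceptional, and $M=M_n$.

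**Lemma 5.3.** *The category of permutation modules $P$ with an equivariant map $P\to M$ is filtered. Its colimit is $M^f=\bigcup_UM^U$, and $M^f/p^r=M/p^r$ for all $r$.*

*Proof.* The cokernel of $M^U\to(M/p)^U$ is the $p$-torsion of $M_U$, which is zero by Lemma 5.1. Since $M/p$ is discrete and $M/M^f$ is torsion-free, this gives the last assertion.

For open $U\subseteq U'$, the group $H^1(U'/U;M^U)$ is torsion. Inflation embeds it in the lattice $M_{U'}$, so it vanishes. Thus $\operatorname{Ext}^1_{\mathbf Z_p[G/U]}(P,M^U)=0$ for every permutation module $P$ of $G/U$.

Let $N\subseteq M^U$ be a finitely generated $G$-submodule. Choose a permutation module $P'$ of $G/U$ and a map $(P')^*\to N^*$ that is onto on the invariants of every subgroup. Its kernel has vanishing $H^1$ for every subgroup.

A finitely generated $\mathbf Z_p$-lattice for a cyclic $p$-group with this property is a permutation module [TW, Theorem A]. Applying this to the Sylow subgroup shows that our kernel is a summand of a permutation module. Dualizing, $N$ embeds in $P'$ with such a summand as cokernel. The vanishing of $\operatorname{Ext}^1$ lets us extend $N\to M^U$ over $P'$.

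Now take $N$ to be the image of a map $P\to M$. We find that the kernel of this map dies in another permutation module over $M$. The category also has finite sums, so it is filtered and its colimit embeds in $M$. The image is clearly $M^f$. ∎

**Proposition 5.4.** $H_*\underline{J(M_n)}_n\cong\operatorname{colim}_{P\to M_n}H_*\underline{J(P)}_n$.

*Proof.* The spectrum of $ku$-linear maps $ku\otimes P\to ku\otimes M$ has $\pi_1=0$. So each equivariant map of lattices is realized by a unique homotopy class of $\mathbf Z$-equivariant module maps. This makes the cofibre sequence
$$J(M)\to(ku\otimes M)^{h\mathbf Z}\to\Sigma^{-1}HM_G$$
natural up to homotopy, and likewise the sequence that defines its middle term.

Let $B$ be a finite torsion spectrum. The resulting long exact sequences compute $\pi_*(J(M)\wedge B)$ from $M\otimes ku_*B$ and $M_G\otimes H_*(B;\mathbf Z)$. Here we use that $M_G$ is torsion-free, as is $P_G$. These groups depend only on $M/p^r$ for large $r$. By Lemma 5.3 and the five lemma,
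$$\operatorname{colim}\pi_*(J(P)\wedge B)\cong\pi_*(J(M)\wedge B).$$

By (2) and Lemma 2.1, the comparison map of Hopf algebras is bijective on $D_k$ for $k\ge2$. It remains to check $D_1$, which is $\pi_1/p$. It vanishes for $n\ge2$, and for $n=1$ it is $M^G/p=\operatorname{colim}P^G/p$. For $n=0$, the module $M_0=\mathbf Z_p$ is already a permutation module. ∎

## 6. The Calculation for Finite Fields

In this section $q$ is any element of $\mathbf Z_p^\times$. Let $\theta:ku\to\Sigma^2ku$ be the unique map with $\beta\theta=\psi^q-1$, and let $J_q$ be its fibre. For a prime power $q$ this is $K(\mathbf F_q)$. For $p=2$ we have $J_{-1}\simeq ksc$, by taking connective covers in $KSC\simeq KO\wedge C\eta^2$ [Bo]. We state three relations, carry out the calculation, and then prove the relations.

Let $Q_0$, $Q_1$ and $\mathcal P^1$ act on $H_*B_m=\pi_*(H\mathbf F_p\wedge B_m)$ through the first factor, with $\mathcal P^1=Sq^2$ at $p=2$. With suitable signs for the $Q_j$, the action is determined by the Cartan formula and
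$$Q_0\tau_i=b_i,\qquad Q_1\tau_i=b_{i-1}^p,\qquad \mathcal P^1b_i=b_{i-1}^p,\qquad Q_jb_i=\mathcal P^1\tau_i=0,$$
where $b_{-1}=0$.

Fix $m\ge1$, and put
$$Z=\ker Q_0\cap\ker Q_1,\qquad I=Q_0Q_1H_*B_m .$$
Let $v=\beta^{p-1}$, and let $S$ be the graded vector space with basis $1,\beta,\dots,\beta^{p-2}$. Reduction modulo $(p,v)$ maps $ku_*B_m$ to $H_*B_m\otimes S$. Let $T$ be the image of $ku_*B_m$ in $KU_*B_m$. Finally, write $\nu(m)$ for the $p$-adic valuation of $m$ and $s(m)$ for the sum of its base $p$ digits.

The first relation says that $T$ vanishes in odd degrees and that
$$T_{2m-2k}\cong\mathbf Z/p^{a},\qquad a=\#\{\,j:0\le j\le\nu(m),\ k\le s(m)+(p-1)j\,\}.\tag{6}$$

The second says that $T/vT\cong(Z/I)\otimes S$, that this has dimension at most one in each degree, and that
$$ku_*B_m\cong(Z\otimes S)\times_{T/vT}T.\tag{7}$$

The third describes $\theta$ on the two coordinates:
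$$\begin{aligned}\theta y&=(q^i-1)\beta^{-1}y&&(y\in T_{2i}),\\ \theta(z\beta^j)&=(q^j-1)z\beta^{j-1}&&(z\in Z,\ 1\le j\le p-2),\\ \theta z&=\tfrac{1-q^{p-1}}{p}\,(\mathcal P^1z)\beta^{p-2}&&(z\in Z).\end{aligned}\tag{8}$$

Let $l_m(x)$ and $\kappa_m(x)$ be the generating series, by degree, of the lengths of $ku_*B_m$ and of $\ker\theta$. Both can be read off from (6)–(8). In each degree the gluing in (7) is determined up to a unit, and that unit does not affect the lengths. Put
$$\Lambda_m=(1+x^{-1})\kappa_m+(x-x^{-1})l_m,$$
and
$$\Lambda'_m=\begin{cases}\dfrac{\Lambda_{m+1}+x\Lambda_m-x^{2(p-1)r+\epsilon}\Lambda_r}{1+x}&\text{if }m+1=pr+\epsilon,\ \epsilon\in\{0,1\},\\[2mm] \Lambda_m&\text{otherwise.}\end{cases}$$

**Theorem 6.1.** *For $m\ge1$ and $n\ge0$, with $t=2m-n$, there is an exact sequence*
$$ku_{t+1}B_m\xrightarrow{\theta}ku_{t-1}B_m\to D_{2m}H_*\underline{J_q}_{\,n}\to ku_tB_m\xrightarrow{\theta}ku_{t-2}B_m .$$
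*The Poincaré series of $H_*\underline{J_q}_{\,n}$ is (1), where*

- *$d_1=\dim(\pi_{1-n}J_q)/p$;*
- *$d_{2m}$ is the coefficient of $x^{2m-n}$ in $\Lambda_m$;*
- *$d_{2m+1}$ is the coefficient of $x^{2m+1-n}$ in $\Lambda'_m$.*

*Proof.* The sequence comes from (2) and the definition of $J_q$. Counting lengths shows that $\Lambda_m$ is the length series of $\pi_*(J_q\wedge B_m)$. This gives $d_{2m}$, and $d_1$ is clear.

Let $B'$ be the cofibre of $f_m$. Its homology is spanned by the monomials of weight $m+1$ that do not involve $b_0$. If $m+1\not\equiv0,1\pmod p$ there are none. Then $f_m$ is an equivalence, and Lemma 2.1 gives $d_{2m+1}$.

Otherwise write $m+1=pr+\epsilon$. Removing $\tau_0^\epsilon$ and lowering all indices by one gives
$$H_*B'\cong\Sigma^{2(p-1)r+\epsilon}H_*B_r,$$
compatibly with $Q_0$, $Q_1$ and $\mathcal P^1$. The proof of (7) below applies to $B'$. It shows that the orders of the groups $T$ depend only on the action of $Q_0$ and $Q_1$.

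The group $KU_{2i+\epsilon}B'$ is a quotient of $KU_{2i}B_{m+1}$ if $\epsilon=0$, and a subgroup of $KU_{2i}B_m$ if $\epsilon=1$. So it is cyclic, and $\psi^q$ acts on it by $q^i$. This agrees with the action on $\Sigma^{2(p-1)r+\epsilon}B_r$, because $q^{(p-1)r}\equiv1\pmod{p^{\nu(r)+1}}$. Hence $\pi_*(J_q\wedge B')$ has length series $x^{2(p-1)r+\epsilon}\Lambda_r$.

Let $e(x)$ be the length series of the image of $f_m$ in $J_q$-homology. The long exact sequence gives
$$x^{2(p-1)r+\epsilon}\Lambda_r=(\Lambda_{m+1}-e)+x(\Lambda_m-e).$$
Thus $e=\Lambda'_m$, and Lemma 2.1 finishes the proof. ∎

### Proofs of Relations for $ku_*B_m$

*Relation (7).* We prove it for any finite spectrum $B$ whose $Q_0$-homology is zero and whose $Q_1$-homology has dimension two. The spectra $B_m$ qualify. Indeed, $Q_0$ is a Koszul differential, and the $Q_1$-homology is the weight $m$ part of
$$E(\tau_0)\otimes\mathbf F_p[b_0,b_1,\dots]/(b_0^p,b_1^p,\dots).$$
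This has one odd class and one even class, the latter in degree $2(m-s(m))$.

The quotient $Z/I$ is the $Q_1$-homology of $\ker Q_0=H_*(B;\mathbf Z)$. The sequence
$$0\to\ker Q_0\to H_*B\to\Sigma\ker Q_0\to0$$
gives a connecting endomorphism of $Z/I$ that lowers degree by $2p-2$. Its kernel and cokernel have equal dimensions, whose sum is two. So it has a single Jordan block. Thus $Z/I$ has a basis in a string of degrees spaced by $2p-2$, and the top basis element is nonzero in the $Q_1$-homology of $B$.

The Atiyah–Hirzebruch spectral sequence for $\ell_*B$ starts with $(\ker Q_0)[v]$. Its first differential is a unit multiple of $vQ_1$, which leaves
$$Z\oplus v(Z/I)[v].$$
Later differentials commute with $v$ and have $v$-torsion-free targets. They vanish because $Z/I$ lies in degrees of one parity.

Consequently $\ell_*B/v=Z$, and $v\ell_*B$ has no $v$-torsion. The $v$-torsion of $\ell_*B$ therefore injects into $I$. It maps onto $I$, since the boundary map from $H_*(B;\mathbf Z)$ to $\ell_*B$ has $v$-torsion image and reduces to a unit multiple of $Q_1$.

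So the maps from $\ell_*B$ onto $Z$ and onto $\ell_*B/(v\text{-torsion})$ have kernels that meet in zero, and their common quotient is $Z/I$. The splitting $ku=\bigvee_{j=0}^{p-2}\Sigma^{2j}\ell$ now gives (7). It also shows that, in the parity of the string, the length of $T_t$ is the number of string degrees that are at most $t$. In the other parity $T$ vanishes. ∎

*Relation (6).* By (2),
$$KU_{2m}B_m=D_{2m}H_*BU=\mathbf Z/p^{\nu(m)+1},$$
since $H_*BU$ is the Hopf algebra of big Witt vectors. So the string lies in even degrees and has $\nu(m)+1$ elements. Its top element must be the even $Q_1$-homology class. The string degrees are therefore $2(m-s(m)-(p-1)j)$ for $0\le j\le\nu(m)$, and (6) follows. ∎

*Relation (8).* The operation $\psi^q$ multiplies $H_{2i}BU$ by $q^i$. It therefore acts on $D_{2m}H_*BU$ by the $(p-1)$-st root of unity congruent to $q^m$ modulo $p$. This root equals $q^m$ modulo $p^{\nu(m)+1}$. Multiplying by powers of $\beta$, we see that $\psi^q$ acts on $KU_{2i}B_m$ by $q^i$. This is the first line.

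On $\ell$, write $\psi^q-1=v\theta'$. For $w\in\ell_*B_m$ we have $\theta w=\beta^{p-2}\theta'w$, and
$$\theta(\beta^jw)=\beta^{j-1}\big((q^j-1)w+q^jv\theta'w\big)\qquad(j\ge1).$$
This gives the second line.

The reduction of $\theta'$ lies in $H^{2p-2}\ell$, so it is $c\,\mathcal P^1$ for some constant $c$. An orientation $w\in\ell^2\mathbf CP^\infty$ can be chosen with logarithm $w+vw^p/p+\cdots$. This logarithm is invariant under $\psi^q$, so
$$\psi^qw=w+\tfrac{1-q^{p-1}}{p}\,vw^p+\cdots.$$
Thus $c=(1-q^{p-1})/p$, which is the third line. ∎

## 7. The Calculation of $H_*GL(F)$

The functor $\Omega^\infty$ takes wedges to weak products, and completion does not change the mod $p$ homology of a connected infinite loop space. So each wedge decomposition below gives a tensor decomposition of $H_*GL(F)$.

### 7.1 Cases (a), (b) and (c)

In case (a), fact 2 shows that $\pi_nK(F)=M_n(F)$ is a lattice. The spectrum $K(F)$ is a module over $K(\mathbf F_p)=H\mathbf Z_p$, so it is $\bigvee_n\Sigma^nHM_n(F)$.

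In case (b), the order of $G$ is prime to $p$. Transfer gives $K(F)=K(L)^{hG}$, which is an $\ell$-module with homotopy $(M_*[\beta])^G$. Hence
$$K(F)\simeq\bigvee_n\bigvee_{j=0}^{p-2}\Sigma^{n+2j}\ell\otimes(M_n\beta^j)^G,$$
and $(M_n\beta^j)^G/p=H^n(F;\mu_p^{\otimes(n+j)})$.

In case (c) we have $L=F$, and Proposition 4.2 applies. We have $ko\wedge C\eta=ku$ and $ko\wedge C\eta^2=ksc$. For $h\ge3$ we have $ko\wedge C\eta^h\simeq ko\vee\Sigma^{h+1}ko$, since $\eta^3=0$ in $ko_*$.

### 7.2 Case (d)

By Proposition 5.4, it is enough to prove the following.

**Proposition 7.1.** *If $F$ is not exceptional and $\Gamma$ is infinite, then $K(F)\simeq\bigvee_n\Sigma^nJ(M_n)$.*

*Proof.* Let $X=\bigvee_n\Sigma^nku\otimes M_n$, with the action $\psi^q\otimes\gamma$. The equivalence $X\to K(L)$ of Proposition 4.1 commutes with $\gamma$ on homotopy groups. Since $X$ is free, it commutes with $\gamma$ up to a homotopy of semilinear maps. Choosing such a homotopy makes the equivalence $\mathbf Z$-equivariant.

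On $\pi_n$, the map $\lambda$ of Lemma 5.2 now has the form
$$(g_n,1):M_n^G\oplus(M_{n+1})_G\to(M_{n+1})_G .$$
The second component is the identity by Lemma 5.1. We shall arrange that $g_n=0$.

A family of homomorphisms $h_n:M_n\to M_{n+1}$ defines a $ku$-linear map $h:X\to\Sigma^{-1}X$. Changing the chosen homotopy by $h$ changes the equivalence on homotopy fixed points by the identity plus or minus the composite
$$X^{h\mathbf Z}\to X\xrightarrow{h}\Sigma^{-1}X\to X^{h\mathbf Z}.$$
This changes $g_n$, up to sign, by the map $M_n^G\to(M_{n+1})_G$ induced by $h_n$.

Every homomorphism $M_n^G\to(M_{n+1})_G$ arises in this way. It lifts to $M_{n+1}$ because $M_n^G$ is a lattice. It extends over $M_n$ because $M_n/M_n^G\cong(\gamma-1)M_n$ is a lattice. So we may assume that all the $g_n$ vanish.

The map from $\bigvee\Sigma^nJ(M_n)$ to $C$ factors through an $H\mathbf Z_p$-linear map $\bigvee\Sigma^nHM_n^G\to C$. That map has free source and is zero on homotopy, so it is null. We obtain a lift $\bigvee\Sigma^nJ(M_n)\to K(F)$.

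Finally, $\pi_*X^{h\mathbf Z}$ is the sum of $\pi_*\bigvee\Sigma^nJ(M_n)$ and the groups $(M_n)_G$. The latter map isomorphically onto $\pi_*C$. The lift is therefore an equivalence. ∎

This completes the proof of Theorem 1.1.

The even Dieudonné groups can also be written without a colimit. For $M=M_n$, choose a splitting $M=M'\oplus M''$ with $M'=(\gamma-1)M$, and let $\pi',\pi''$ be the projections. Then $J(M)$ is the fibre of
$$\delta=\big(\psi^q\otimes\pi'\gamma-1\otimes\pi',\ \theta\otimes\pi''\big):\ ku\otimes M\to(ku\otimes M')\vee(\Sigma^2ku\otimes M'').$$
So $D_{2m}H_*GL(F)$ is a sum over $n$ of extensions. The quotient is the kernel of $\delta$ on $ku_{2m-n}B_m\otimes M_n$, and the subgroup is the cokernel of $\delta$ on $ku_{2m-n+1}B_m\otimes M_n$. Relations (6)–(8) describe these maps.

*Proof of Corollary 1.2.* Here $G\cong\mathbf Z_p$. The group $(M_n/p)^G$ is a quotient of $k_nF$, so it is finite. Thus $M_n/p$ is a cofinitely generated module over $\mathbf F_p[[\gamma-1]]$. It is a finite sum of finite cyclic modules and copies of the module $C(G,\mathbf F_p)$ of continuous functions. The latter are the infinite Jordan blocks.

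By Lemma 5.3, each finite cyclic summand is a summand of some $P/p$. Hence it has the form $\mathbf F_p[G/U]$. Its inclusion lifts to $\mathbf Z_p[G/U]\to M_n$, because $M_n^U\to(M_n/p)^U$ is onto.

A map $C(G,\mathbf F_p)\to M_n/p$ is a norm-compatible family of elements of the groups $(M_n/p)^U$. The lattices $M_n^U$ are finitely generated, so by compactness the family has a norm-compatible lift. This gives a map $C(G,\mathbf Z_p)\to M_n$.

The sum of all these lifts is an isomorphism modulo $p$, and hence an isomorphism. Finally, $J(C(G,\mathbf Z_p))\simeq ku$. Indeed, $q^i\gamma-1$ is onto on $C(G,\mathbf Z_p)$, and evaluation at the identity identifies its kernel with $\mathbf Z_p$. Now apply Proposition 7.1. ∎

### 7.3 The Remaining Exceptional Fields

**Theorem 7.2.** *Let $F$ be exceptional, with $\Gamma$ infinite. There is a fibre sequence*
$$K(F)\to\bigvee_\alpha\Sigma^{n_\alpha}ko\wedge C\eta^{h_\alpha}\xrightarrow{\ \delta\ }\bigvee_\alpha\Sigma^{n_\alpha}Y_\alpha .$$
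*Here the middle term is $K(L)$, each $Y_\alpha$ is $ko\wedge C\eta^{h_\alpha}$ or its connected cover, and $\delta$ lifts $\gamma-1$.*

*Proof.* Let $Y$ be the fibre of the composite $\omega:K(L)\to\Sigma K(L)^{h\mathbf Z}\to\Sigma C$. The octahedral axiom gives a fibre sequence $K(F)\to K(L)\to Y$ whose second map lifts $\gamma-1$. It remains to identify $Y$.

By Lemmas 5.1 and 5.2, $\omega$ is a $ko$-linear map to $\bigvee\Sigma^nH(M_n)_G$, and on $M_n$ it is the quotient map. It is determined by its values on the classes $x_\alpha$ and $t_\alpha$ of Proposition 4.2.

Since $(M_n)_G$ is torsion-free, $\omega$ induces a surjection $k_nL/\rho\to(M_n)_G/2$. Working up the chain $W_1\subseteq W_2\subseteq\cdots$, choose the basis of Section 4 so that it also contains a basis of the kernel of this surjection.

After altering the lifts $x_\alpha$ by elements of $2M_n$, some of them map to zero and the rest map to a basis of the lattice $(M_n)_G$. Alter each $t_\alpha$ by an element of $M_{n_\alpha+h_\alpha+1}$ so that it maps to zero. The proof of Proposition 4.2 allows all these changes.

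With these choices, $\omega$ vanishes on some summands and is the wedge of the bottom Postnikov projections on the others. Its fibre is as stated. ∎

By (2), this fibre sequence gives a long exact sequence for each $D_{2m}H_*GL(F)$. Turning it into a formula would require the action of $\gamma$ on the top cells of the summands $C\eta^{h_\alpha}$, including its $\eta$-divisible part. We have not determined that action.
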